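# A short proof of Toumpakari's theorems on the sandpile group of regular trees

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $G(d,h)$ be the sandpile group of the ball of radius $h$ in the $d$-regular tree, with the boundary wired to a sink. Toumpakari determined its rank, its exponent, its order and its Hall $(d-1)$-subgroup. We obtain all four results from one explicit decomposition of $G(d,h)$ into cyclic groups. The decomposition is proved directly from the defining relations, by a change of basis repeated from the leaves to the root. It also gives the structure of every Sylow subgroup, including those for the primes dividing $d$.

## 1 Introduction

In the abelian sandpile model [1, 3], grains lie on the vertices of a connected graph, one vertex of which is a sink. Any other vertex holding at least as many grains as its degree may topple, sending one grain along each of its edges. Integer configurations on the non-sink vertices, taken modulo topplings, form a finite abelian group, the *sandpile group*.

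Take the ball of radius $h$ in the infinite $d$-regular tree, and redirect every edge leaving the ball to a sink. If $V$ is the vertex set of the ball and $A$ its adjacency matrix, the sandpile group is

$$G(d,h)=\mathbb Z^V/(dI-A)\mathbb Z^V.$$

Toumpakari [8] found the rank, the exponent, the order and the Hall $(d-1)$-subgroup of this group, and asked for its complete structure. Her proof has three main parts. The rank comes from a generating set and a linear system modulo $d$, the exponent from a prime-by-prime study of element orders, and the order from the quotients of a chain of subgroups.

In this paper a single induction (Lemma 5.1) replaces all three. We consider a branch of the tree and *leave out the relation at its top vertex*. The resulting group is infinite, and it has a direct summand $\mathbb Z$ containing both elements through which the branch meets the rest of the tree. The complementary summand therefore takes no part in any later relation. At the root, this gives a cyclic decomposition of $G(d,h)$.

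The closest earlier work is that of Levine [5]. He decomposed the sandpile group of a single branch whose top vertex is joined to the sink. His proof characterizes the recurrent configurations by the burning algorithm, lists the multiples of the root, and splits off the root subgroup by averaging over automorphisms. For $G(d,h)$ he obtained the quotient by the root subgroup and, with a proposition from [8], the Sylow ranks for primes not dividing $d(d-1)$. Corrales and Valencia [2] recover some results of [5, 8] through critical ideals and 2-matchings. The argument below needs no recurrent configurations, averaging or determinants, and it uses no result of these papers.

Several ideas are borrowed. The recursion over branches and the groups $T_n$ of Section 5 appear in [5]. Lemma 5.1 refines the parent–child relation of [8, Lemma 7.1]. Eliminating a vertex by the relation at one of its children is standard; see, e.g., [7, Section 2]. We have not found the full decomposition in the literature, although its $p$-parts for $p\nmid d$ follow by combining [5] and [8].

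## 2 Main results

Fix integers $d\ge3$ and $h\ge1$.

**Notation:**

(i) Put $a:=d-1$ and $\theta_n:=1+a+\cdots+a^{n-1}$ for $n\ge 1$. This number is called $\theta(d,n)$ in [8].

(ii) Write $\mathbb Z_q:=\mathbb Z/q\mathbb Z$, and write $H^m$ for the direct sum of $m$ copies of a group $H$.

**Theorem 2.1** *There is an isomorphism*

$$G(d,h)\simeq \mathbb Z_{da^h\theta_{h+1}}\ \oplus\ \mathbb Z_{\theta_{h+1}}^{\,d-2}\ \oplus\ \bigoplus_{k=2}^{h}\mathbb Z_{\theta_k}^{\,d(d-2)a^{h-k}}. \tag{1}$$

From (1) we read off Theorems 2.1, 2.3, 2.5 and 2.8 of [8], which we state together. The *rank* of a finite abelian group is its least number of generators. Its *exponent* is the least common multiple of the orders of its elements. Its *Hall $a$-subgroup* is the sum of its Sylow $p$-subgroups over the primes $p\mid a$.

**Theorem 2.2** (Toumpakari) *The group $G(d,h)$ has*

(i) *rank $a^h$;*

(ii) *exponent $\exp(d,h)=a^h\operatorname{lcm}\{d\theta_{h+1},\theta_h,\ldots,\theta_2\}$;*

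(iii) *order $g(d,h)=d\,a^h\,\theta_{h+1}^{\,d-1}\prod_{n=1}^{h-1}\theta_{h+1-n}^{\,d(d-2)a^{n-1}}$;*

(iv) *a cyclic Hall $a$-subgroup, of order $a^h$.*

For completeness we also derive Corollaries 2.4 and 2.6 of [8].

**Corollary 2.3** (Toumpakari) *If $d$ is fixed and $h\to\infty$, then*

$$\log_a\exp(d,h)\sim\frac{3h^2}{\pi^2}\qquad\text{and}\qquad \log_a g(d,h)\sim c_d\,a^h,$$

*where $c_d:=d(d-2)\sum_{k\ge2}a^{-k}\log_a\theta_k$.*

## 3 Abelian groups: a gluing lemma

All presentations in this paper are presentations of abelian groups. The symbol $\mathbb Z\mathbf t$ always denotes an *infinite* cyclic group with generator $\mathbf t$.

**Lemma 3.1** *Let $q$ be a positive integer. The group with generators $\mathbf t_1,\ldots,\mathbf t_m$ and relations $q\mathbf t_1=\cdots=q\mathbf t_m$ equals $\mathbb Z\mathbf t_1\oplus U$, where $U$ is a free $\mathbb Z_q$-module with basis $\mathbf u_r:=\mathbf t_r-\mathbf t_1$ $(2\le r\le m)$.*

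**Proof:** The elements $\mathbf t_1,\mathbf u_2,\ldots,\mathbf u_m$ form a basis of the free abelian group on the $\mathbf t_r$. In this basis the relations read $q\mathbf u_r=0$ $(2\le r\le m)$. $\square$

## 4 Preliminaries and notation

We have $\theta_1=1$, $\theta_2=d$ and

$$\theta_{n+1}=a\theta_n+1=\theta_n+a^n. \tag{2}$$

Hence each $\theta_n$ is coprime to $a$ and to $\theta_{n+1}$. For $n\ge2$, substituting $a\theta_{n-1}=\theta_n-1$ gives

$$d\theta_n-a\theta_{n-1}=\theta_{n+1}. \tag{3}$$

Root the ball at its center $0$. For a vertex $i$, write $C_i$ for its set of children, $V_i$ for the set consisting of $i$ and all vertices below it, and $p(i)$ for its parent if $i\ne0$. The *height* of $i$ is $h+1-\operatorname{dist}(0,i)$, so leaves have height $1$ and the root has height $h+1$. The root has $d$ children, and every other non-leaf vertex has $a$ children.

Take a generator $\mathbf x_i$ for each $i\in V$, and use the abbreviation

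$$\mathbf y_i:=d\mathbf x_i-\sum_{j\in C_i}\mathbf x_j .$$

By definition, $G(d,h)$ is presented by the generators $\mathbf x_i$ and the relations

$$\mathbf y_j=\mathbf x_{p(j)}\quad(j\ne0),\qquad\qquad \mathbf y_0=0 .$$

**Definition 4.1** For $i\in V$, let $N_i$ be the group with generators $\mathbf x_j$ $(j\in V_i)$ and relations $\mathbf y_j=\mathbf x_{p(j)}$ $(j\in V_i\setminus\{i\})$.

Both $\mathbf x_i$ and $\mathbf y_i$ are elements of $N_i$, and

$$G(d,h)=N_0/\langle\mathbf y_0\rangle. \tag{4}$$

**Lemma 4.2** *If $i$ is not a leaf, then $N_i$ is obtained from $\bigoplus_{j\in C_i}N_j$ by setting the elements $\mathbf y_j$ $(j\in C_i)$ equal to one another. Their common value is $\mathbf x_i$.*

**Proof:** The presentation of $N_i$ consists of the disjoint presentations of the $N_j$ $(j\in C_i)$, one more generator $\mathbf x_i$, and the relations $\mathbf y_j=\mathbf x_i$ $(j\in C_i)$. Use one of these relations to eliminate $\mathbf x_i$. $\square$

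## 5 The cyclic decomposition of $G(d,h)$

This section contains the proof of Theorem 2.1.

**Notation:** Let $T_1:=0$ and $T_n:=\mathbb Z_{\theta_n}^{\,a-1}\oplus T_{n-1}^{\,a}$ for $n\ge2$. Thus

$$T_n\simeq\bigoplus_{k=2}^n\mathbb Z_{\theta_k}^{\,(a-1)a^{n-k}}. \tag{5}$$

**Lemma 5.1** *Let $i\neq0$ have height $n$. Then $N_i=\mathbb Z\mathbf t\oplus T$ for some subgroup $T\simeq T_n$ and some element $\mathbf t$ with*

$$\mathbf x_i=\theta_n\mathbf t,\qquad \mathbf y_i=\theta_{n+1}\mathbf t.$$

**Proof:** We use induction on $n$. If $n=1$, then $N_i=\mathbb Z\mathbf x_i$ and $\mathbf y_i=d\mathbf x_i$, so we take $\mathbf t:=\mathbf x_i$.

Let $n\ge2$, and let $j_1,\ldots,j_m$ be the children of $i$. We keep $m$ general for the moment, so that the computation can be reused at the root. By induction, $N_{j_r}$ is the direct sum of a group $\mathbb Z\mathbf t_r$ and a copy of $T_{n-1}$, with $\mathbf x_{j_r}=\theta_{n-1}\mathbf t_r$ and $\mathbf y_{j_r}=\theta_n\mathbf t_r$. The relations imposed by Lemma 4.2 are $\theta_n\mathbf t_1=\cdots=\theta_n\mathbf t_m$, and they do not involve the copies of $T_{n-1}$. So Lemma 3.1 gives

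$$N_i=\mathbb Z\mathbf t_1\oplus U\oplus T_{n-1}^{\,m}, \tag{6}$$

where $U$ is a free $\mathbb Z_{\theta_n}$-module with basis $\mathbf u_r=\mathbf t_r-\mathbf t_1$ $(2\le r\le m)$. Put $\mathbf w:=\theta_{n-1}(\mathbf u_2+\cdots+\mathbf u_m)\in U$. Then $\mathbf x_i=\theta_n\mathbf t_1$ and

$$\mathbf y_i=d\theta_n\mathbf t_1-\theta_{n-1}(\mathbf t_1+\cdots+\mathbf t_m)=(d\theta_n-m\theta_{n-1})\,\mathbf t_1-\mathbf w. \tag{7}$$

Now we use $m=a$. By (3) and (7), $\mathbf y_i=\theta_{n+1}\mathbf t_1-\mathbf w$. We have $\theta_n\mathbf w=0$, and hence $\theta_{n+1}\mathbf w=\mathbf w$ by (2). Therefore

$$\mathbf t:=\mathbf t_1-\mathbf w$$

satisfies $\theta_n\mathbf t=\mathbf x_i$ and $\theta_{n+1}\mathbf t=\mathbf y_i$. Since $\mathbf w\in U$, we have $\mathbb Z\mathbf t_1\oplus U=\mathbb Z\mathbf t\oplus U$. The lemma follows from (6) with $T:=U\oplus T_{n-1}^{\,a}\simeq T_n$. $\square$

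**Proof of Theorem 2.1:** Lemma 5.1 applies to the children of the root, so (6) and (7) hold for $i=0$, with $n=h+1$ and $m=d$. By (2), equation (7) becomes

$$\mathbf y_0=da^h\mathbf t_1-\mathbf w .$$

The coefficient $\theta_h$ of $\mathbf u_2$ in $\mathbf w$ is a unit modulo $\theta_{h+1}$. Hence $\mathbf w,\mathbf u_3,\ldots,\mathbf u_d$ is also a basis of $U$, and (4) and (6) give

$$G(d,h)\simeq\big\langle\,\mathbf t_1,\mathbf w\ \big|\ \theta_{h+1}\mathbf w=0,\ \ \mathbf w=da^h\mathbf t_1\big\rangle\ \oplus\ \mathbb Z_{\theta_{h+1}}^{\,d-2}\ \oplus\ T_h^{\,d}.$$

Eliminating $\mathbf w$ shows that the first summand is cyclic of order $da^h\theta_{h+1}$. Substituting (5) for $T_h$ gives (1). $\square$

**Note:** Lemma 5.1 also shows that $N_i/\langle\mathbf y_i\rangle\simeq\mathbb Z_{\theta_{n+1}}\oplus T_n$ for $i\ne0$ of height $n$. This is Levine's decomposition of the sandpile group of a wired branch [5, Theorem 1.2].

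## 6 The rank of $G(d,h)$

**Proof of Theorem 2.2(i):** For a prime $p$, let $r_p$ be the number of cyclic summands in (1) of order divisible by $p$. This is the rank of the Sylow $p$-subgroup, so the rank of $G(d,h)$ is $\max_p r_p$.

Suppose $p\mid d$. Then $a\equiv-1\pmod p$, so $p\mid\theta_k$ exactly when $k$ is even. Since $d(d-2)=a^2-1$,

$$r_p=\begin{cases}1+(a^2-1)(1+a^2+\cdots+a^{h-2})&\text{if $h$ is even,}\\ a+(a^2-1)(a+a^3+\cdots+a^{h-2})&\text{if $h$ is odd,}\end{cases}$$

where the last sum is empty if $h=1$. Both expressions telescope to $a^h$.

Suppose $p\nmid d$. If $h=1$, then (1) has only $a$ summands, so $r_p\le a$. If $h\ge2$, the summands of order $\theta_2=d$ are not counted, so

$$r_p\le a+d(a-1)\sum_{k=3}^ha^{h-k}=da^{h-2}-1<a^h,$$

because $d=a+1<a^2$. $\square$

**Note:** For $p\nmid da$, formula (1) shows that $r_p$ is the sum of $d(d-2)a^{h-k}$ over those $2\le k\le h$ with $p\mid\theta_k$, increased by $d-1$ if $p\mid\theta_{h+1}$. This is Conjecture 10.1 of [8] in the corrected form proved by Levine [5, Theorem 5.1].

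## 7 The exponent, the order and the Hall subgroup of $G(d,h)$

**Proof of Theorem 2.2(ii)–(iv):** The numbers $d$ and $\theta_k$ are all coprime to $a$. So the first summand in (1) splits as $\mathbb Z_{a^h}\oplus\mathbb Z_{d\theta_{h+1}}$, and $G(d,h)\simeq\mathbb Z_{a^h}\oplus H$ with $|H|$ coprime to $a$. This proves (iv).

The exponent of $H$ is the least common multiple of the orders of its cyclic summands, namely $\operatorname{lcm}\{d\theta_{h+1},\theta_h,\ldots,\theta_2\}$. This proves (ii).

Multiplying the orders of the summands in (1) and putting $k=h+1-n$ proves (iii). $\square$

## 8 Asymptotic evaluation

The following estimate is known, and an equivalent form is quoted in [8, Theorem 9.1]. We include the standard proof by Möbius inversion (cf. [6] for the Fibonacci numbers). It uses Mertens' estimate for Euler's function [4, Theorem 330]:

$$\sum_{m\le s}\varphi(m)=\frac{3s^2}{\pi^2}+O(s\log s). \tag{8}$$

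**Lemma 8.1** *Let $L_s:=\operatorname{lcm}\{\theta_1,\ldots,\theta_s\}$. Then $\log_aL_s=3s^2/\pi^2+O(s\log s)$ as $s\to\infty$.*

**Proof:** A prime power $q>1$ divides $\theta_n$ if and only if $a^n\equiv1\pmod{q(a-1)}$. If such $n$ exist, they are therefore the multiples of the least one, which we call $\rho(q)$. Let $b_m$ be the sum of $\log_ap$ over the finitely many prime powers $q=p^e>1$ with $\rho(q)=m$. Then

$$\log_a\theta_n=\sum_{m\mid n}b_m,\qquad\log_aL_s=\sum_{m\le s}b_m .$$

Möbius inversion gives $b_m=\sum_{k\mid m}\mu(m/k)\log_a\theta_k$. Also $\varphi(m)=\sum_{k\mid m}\mu(m/k)\,k$ and $k-1\le\log_a\theta_k<k$. Hence $|b_m-\varphi(m)|$ is at most the number of divisors of $m$. The sum of these errors over $m\le s$ is at most $\sum_{k\le s}s/k=O(s\log s)$. Now apply (8). $\square$

**Proof of Corollary 2.3:** Theorem 2.2(ii) gives $L_{h+1}\le\exp(d,h)\le da^hL_{h+1}$, so the first assertion follows from Lemma 8.1. Theorem 2.2(iii) gives

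$$\log_ag(d,h)=a^h\,d(d-2)\sum_{k=2}^ha^{-k}\log_a\theta_k+O(h).$$

The sum has a finite positive limit, since $0<\log_a\theta_k<k$ for $k\ge2$. This proves the second assertion. $\square$

## 9 Questions for further study

Definition 4.1 and Lemma 4.2 apply to any rooted tree wired to a sink, with $d$ replaced by the degree of the vertex concerned. For which such trees are $\mathbf x_i$ and $\mathbf y_i$ coprime multiples of the generator of an infinite cyclic summand of $N_i$, as in Lemma 5.1? When they are, $\mathbf x_i$ generates a direct summand of $N_i/\langle\mathbf y_i\rangle$. An example of Levine [5, Section 4] shows that this can fail for a non-regular tree.
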